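# The Kunen inconsistency for definable inner models, from a shortest unbounded chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins, Kirmayer and Perlmutter proved that there is no nontrivial elementary embedding from a definable inner model into $V$. We prove this from two short lemmas, without stationary sets, Jónsson functions, ultrafilters or pcf theory. The only combinatorial fact needed is that every partial order has a well-ordered chain with no strict upper bound. We also give short self-contained proofs of their other principal results.

## 1. Results and previous work

Hamkins, Kirmayer and Perlmutter [HKP] prove a family of generalizations of Kunen's theorem [Ku] and label none of them as the main one. We take as main the result in which their abstract culminates, [HKP, Theorem 28].

**Theorem 1.** *Assume the axiom of choice. Let $j:M\to V$ be elementary, where $M$ is an inner model definable without parameters, or from parameters fixed by $j$. Then $j$ is the identity.*

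The case $M=V$ is Kunen's theorem, and the case $M=\mathrm{HOD}$ is [HKP, Theorem 23].

We also prove their strongest form of Theorem 1 and their other principal results. An inner model $W$ is *eventually stationary correct* if, for all sufficiently large regular cardinals $\delta$ of $W$, every subset of $\delta$ that is stationary in $W$ is stationary in $V$.

**Theorem 2** ([HKP, Theorems 29, 10, 14, 35]). *Let $j:M\to N$ be a nontrivial elementary embedding between inner models of ZFC. Choice is not assumed in $V$.*

- (a) *If $M\subseteq N$ and $N$ is eventually stationary correct, then $M$ is not definable in $N$ from parameters fixed by $j$.*
- (b) *$M$ and $N$ are not both eventually stationary correct.*
- (c) *If $M$ is eventually stationary correct, then for every $x\in M$, both $x$ and $j\restriction x$ are definable in $V$ from parameters in the range of $j$.*
- (d) *If $M=N=\mathrm{HOD}$, then $j$ is not definable in $V$ from parameters.*

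### Previous proofs

Kunen's proof uses the ω-Jónsson functions of Erdős and Hajnal. Woodin's uses a partition into stationary sets, and Harada's uses ultrafilters; see [Ka, §23]. Zapletal's proof [Z] is very short, but relies on Shelah's theorem that there is a scale of length $\lambda^+$.

The only previous proof of Theorem 1 that I know is that of [HKP]. It has three stages.

1. Iterate $j$ to obtain an inverse system of models.
2. Analyse coherent sequences of sets through this system, using coherent well-orders and a counterexample of minimal rank, to show that $M$ and $V$ agree on cardinals and cofinalities.
3. Apply Woodin's stationary partition argument.

Later results can replace the third stage. Eskew and Friedman [EF, Theorem 1] use the same partition argument. Goldberg and Thei [GT] need only agreement on cardinals, but use square principles and pcf theory.

### What is new

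**A shortest unbounded chain replaces the scale.** We use Zapletal's bounding function. However, the chain need not be cofinal, and its length need not be computed. It is enough that $j$ fixes the length, and this follows from choosing the length least. This removes the combinatorial theorem from the proofs of both Kunen's theorem and Theorem 1. I have not found this argument in the literature.

**Only single ordinals need to be followed through the iteration.** We keep stage 1 of [HKP] and their use of a descending sequence of ordinals, and conclude directly that $j$ fixes every definable ordinal. Stage 2 then reduces to taking a least disagreement. The same lemma fixes the length of the chain, so stage 3 is not needed.

Theorem 1 is proved in §§3–5. Theorem 2 is proved in §6, where part (a) benefits from the second simplification. The rest of §6 is Woodin's method as developed in [HKP], arranged so that it is run once, with Ulam's counting argument [U] written out. I claim no new method there.

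## 2. Conventions

As in [HKP], we work in Gödel–Bernays set theory. Embeddings are classes and need not be definable. Statements about definability are schemes. Global choice is never used.

An *inner model* is a transitive model of ZF containing all ordinals. Two standard facts make the theorems expressible:

- A transitive class is an inner model if and only if it is almost universal and closed under the Gödel operations [J, Theorem 13.9].
- A cofinal $\Delta_0$-elementary map between inner models preserves every formula [Ga].

Thus "inner model" and "elementary embedding" are each expressed by one formula without class quantifiers, and may be used in inductions.

If $M\models\mathrm{ZFC}$, a nontrivial $j:M\to N$ has a least moved ordinal $\kappa$, its *critical point*. It is regular and uncountable in $M$, and is not in the range of $j$ [Ka, §5]. Always $\alpha\le j(\alpha)$, and $j(s)=j\circ s$ for every ω-sequence $s\in M$. We write $j[X]$ for the pointwise image of $X$.

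## 3. Unbounded chains

Let $\langle a_n:n<\omega\rangle$ be a sequence of infinite regular cardinals. For $f,g\in\prod_n a_n$, write $f<^*g$ if $f(n)<g(n)$ for all but finitely many $n$, and define $\le^*$ similarly.

An *unbounded chain* in $\prod_n a_n$ is a $<^*$-increasing sequence $\langle f_\alpha:\alpha<b\rangle$ for which no $h\in\prod_n a_n$ satisfies $f_\alpha<^*h$ for all $\alpha<b$.

In ZFC an unbounded chain exists. Otherwise we could keep choosing strict upper bounds, and so inject the ordinals into the product. Adding or deleting finitely many coordinates does not change the possible lengths of unbounded chains.

**Lemma 3.** *Let $j:M\to V$ be elementary. Suppose that in $M$ the $a_n$ are infinite regular cardinals and $\langle f_\alpha:\alpha<b\rangle$ is an unbounded chain in $\prod_n a_n$. If $j$ moves every $a_n$, then $j$ moves $b$.*

*Proof.* Suppose $j(b)=b$. Then $j$ sends the given chain to an unbounded chain $\langle g_\alpha:\alpha<b\rangle$ in $\prod_n j(a_n)$. Since $j(a_n)$ is regular and greater than $a_n$,
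$$h(n):=\sup j[a_n]<j(a_n).$$
For each $\alpha<b$ we have $\alpha\le j(\alpha)<b$, and therefore
$$g_\alpha\ \le^*\ g_{j(\alpha)}\ =\ j(f_\alpha)\ =\ j\circ f_\alpha\ <^*\ h .$$
So $h$ bounds the chain, a contradiction. ∎

This already proves Kunen's theorem.

*Proof of Kunen's theorem.* Let $j:V\to V$ have critical point $\kappa_0$, and put $\kappa_{n+1}=j(\kappa_n)$. Each $\kappa_n$ is regular and is moved by $j$. Let $b$ be the least length of an unbounded chain in $\prod_n\kappa_n$. Then $j(b)$ is the least length of an unbounded chain in $\prod_n\kappa_{n+1}$. These products differ by deleting one coordinate, so $j(b)=b$. This contradicts Lemma 3. ∎

## 4. Definable ordinals are fixed

**Lemma 4.** *Let $j:M\to N$ be an elementary embedding of inner models $M\subseteq N$. Suppose that $M$ is definable in $N$ from $p$, and $j(p)=p$. Then:*

- (i) *$j$ fixes every ordinal definable in $N$ from $p$.*
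- (ii) *For each formula $\varphi$ and every ordinal $\alpha$, $M\models\varphi(\alpha,p)$ if and only if $N\models\varphi(\alpha,p)$.*

*Proof.* Let $\psi(x,p)$ define $M$ in $N$. Regard $j$ as a partial function on $N$. Let $j^n$ be its $n$-fold composite with itself, and let $M_n=\operatorname{dom}j^n$, so that $M_0=N$. These classes are defined uniformly in $n$ from $j$, by quantifying over finite sequences.

We show by induction that $M_n$ is an inner model and $j^n:M_n\to N$ is elementary. This is trivial for $n=0$. If it holds for $n$, then since $j^n(p)=p$,
$$M_{n+1}=\{x\in M_n: j^n(x)\in M\}=\{x\in M_n: M_n\models\psi(x,p)\}.$$
The formula $\psi(x,p)$ defines an inner model in $N$, so it does in $M_n$ too. Moreover $j^n$ restricts to an elementary embedding $M_{n+1}\to M$ between the two models so defined. Composing with $j$ completes the induction.

(i) Fix a formula defining $\alpha$ in $N$ from $p$, and let $\alpha_n$ be the ordinal it defines in $M_n$ from $p$. Then $j^n(\alpha_n)=\alpha$ for all $n$. Since $j^n$ is injective,
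$$\alpha_n=j(\alpha_{n+1})\ge\alpha_{n+1}.$$
Hence $\alpha_{n+1}=\alpha_n$ for some $n$. This $\alpha_n$ is fixed by $j$, and $\alpha=j^n(\alpha_n)=\alpha_n$.

(ii) If the equivalence fails, the least ordinal $\alpha$ at which it fails is definable in $N$ from $p$. By (i), $j(\alpha)=\alpha$. But then the equivalence holds at $\alpha$, by elementarity. ∎

## 5. Proof of Theorem 1

Let $M$ be definable from $p=j(p)$, and suppose $j$ has critical point $\kappa_0$. Put $\kappa_{n+1}=j(\kappa_n)$ and $\lambda=\sup_n\kappa_n$. By induction, each $\kappa_{n+1}$ is regular in $V$, and hence in $M$. Every ordinal in $[\kappa_0,\lambda)$ is moved, since $\kappa_n\le\alpha<\kappa_{n+1}$ implies $j(\alpha)\ge\kappa_{n+1}$.

By Lemma 4(ii), $\lambda$ has cofinality ω in $M$. If $s\in M$ is a cofinal ω-sequence in $\lambda$, then $j(\lambda)=\sup_n j(s(n))=\lambda$.

Consider all increasing ω-sequences $\langle a_n\rangle$ of infinite regular cardinals with supremum $\lambda$. One such sequence is $\langle\kappa_{n+1}\rangle$. Let $b$ be the least length of an unbounded chain in any of their products. Then $b$ is definable from $\lambda$, so Lemma 4(i), with parameter $(p,\lambda)$, gives $j(b)=b$.

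Since $j$ fixes $\lambda$ and $b$, elementarity shows that $M$ also satisfies "there is such a sequence $\langle a_n\rangle$ whose product has an unbounded chain of length $b$." Take witnesses in $M$. After deleting finitely many coordinates, every $a_n$ lies in $[\kappa_0,\lambda)$, and so is moved by $j$. This contradicts Lemma 3. ∎

## 6. Proof of Theorem 2

Let $\kappa$ be the critical point of $j$. Let $C$ be the closed unbounded class of limit ordinals $\beta$ with $j[\beta]\subseteq\beta$. "Stationary" means meeting every closed unbounded set. At cofinality ω this means containing a final segment, as in [HKP].

**Lemma 5.** *Let $W$ be an eventually stationary correct inner model of ZFC. Then all sufficiently large regular cardinals of $W$ are regular in $V$, and there are arbitrarily large $\lambda\in C$ with $\operatorname{cf}^W\lambda=\omega$.*

*Proof.* Let $\delta$ be a sufficiently large regular cardinal of $W$, and suppose $\eta=\operatorname{cf}\delta<\delta$. Take a club in $\delta$ of order type $\eta$ whose non-limit points are successor ordinals. It contains no ordinal of cofinality $\eta$. It therefore misses $\{\beta<\delta:\operatorname{cf}^W\beta=\eta\}$, which is stationary in $W$. This contradiction proves the first claim.

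Now let $\zeta$ be the supremum of the first $\delta$ members of $C$. Then $\operatorname{cf}^W\zeta\ge\delta$ is regular in $V$, so it equals $\operatorname{cf}\zeta=\delta$. Take an increasing, continuous, cofinal $e:\delta\to\zeta$ in $W$. By stationary correctness, the club $e^{-1}[C]$ contains unboundedly many $\xi<\delta$ with $\operatorname{cf}^W\xi=\omega$. For each of them, $e(\xi)\ge\xi$ lies in $C$ and has cofinality ω in $W$. Since $\delta$ can be arbitrarily large, the second claim follows. ∎

**Lemma 6.** *Let $\kappa<\lambda\in C$ with $\operatorname{cf}^M\lambda=\omega$. Put*
$$\mu=(\lambda^+)^M,\qquad \theta=(\mu^+)^M,\qquad S=\{\beta<\theta:\operatorname{cf}^M\beta=\mu\}.$$
*Suppose that $M=N$, or that $\mu$ and $\theta$ are regular in $V$. Then $j$ fixes $\theta$ and $S$. Moreover there is $F:S\to\theta$ in $M$ such that $F^{-1}\{\alpha\}$ is stationary in $M$ for every $\alpha<\theta$, and*
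$$j(F)(\beta)=j(F(\beta))\quad\text{for all }\beta\in S\cap C. \tag{1}$$

*Proof.* First, if $\beta\in C$ and $j$ fixes $\nu=\operatorname{cf}^M\beta$, then $j$ fixes $\beta$. Indeed, take an increasing cofinal $s:\nu\to\beta$ in $M$. Then $j(s):\nu\to j(\beta)$ is cofinal, and
$$j(s)(\xi)\le j(s)(j(\xi))=j(s(\xi))<\beta\qquad(\xi<\nu).$$

In particular $j(\lambda)=\lambda$. It follows that $j$ fixes $\mu$, $\theta$ and $S$. This is immediate if $M=N$. In the other case, $j(\mu)=(\lambda^+)^N\le\mu$, and then $j(\theta)=(\mu^+)^N\le\theta$. Also, in both $M$ and $N$, an ordinal below $\theta$ has cofinality at most $\mu$, with equality exactly when its cofinality in $V$ is $\mu$. So $j(S)=S$.

By the first paragraph, $j$ fixes every $\beta\in S\cap C$. Hence (1) holds for every $F:S\to\theta$ in $M$.

To choose $F$, work in $M$ and follow Ulam. Pick surjections $e_\beta:\mu\to\beta$ for $\beta\in S$. For $\xi<\mu$, let
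$$A_\xi=\{\alpha<\theta: e_\beta(\xi)=\alpha\text{ for stationarily many }\beta\in S\}.$$
Each $\alpha<\theta$ belongs to some $A_\xi$, since the stationary set $S\setminus(\alpha+1)$ is not a union of $\mu$ nonstationary sets. So some $A_\xi$ has size $\theta$. Choose $\pi:\theta\to\theta$ mapping this $A_\xi$ onto $\theta$, and put $F(\beta)=\pi(e_\beta(\xi))$. ∎

In the situation of Lemma 6, put $T_\alpha=j(F)^{-1}\{\alpha\}$ for $\alpha<\theta$. Elementarity and (1) give:
$$\text{each }T_\alpha\text{ is stationary in }N,\quad\text{and }T_\alpha\cap C=\varnothing\text{ if }\alpha\notin j[\theta]. \tag{2}$$
If $\theta$ is regular in $V$, then $C\cap\theta$ is club in $\theta$, because $j[\theta]\subseteq\theta$.

**Proof of (a) and (b).** Suppose either fails. Then the conclusions of Lemma 5 hold for $W=M$. For (b) this is direct. For (a) they hold for $N$, and by Lemma 4(ii) the two models have the same regular cardinals and the same ordinals of cofinality ω.

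So Lemma 6 applies with arbitrarily large $\theta$ that are regular in $V$. By (2), $T_\kappa$ is stationary in $N$ but not in $V$. This contradicts the eventual stationary correctness of $N$. ∎

**Proof of (c).** Let $t$ be the transitive closure of $\{x\}$. Apply Lemmas 5 and 6 with $\theta$ so large that $M$ is stationary correct at $\theta$ and contains a surjection $e:\theta\to t$.

By (1), $T_{j(\alpha)}$ contains $F^{-1}\{\alpha\}\cap C$, which is stationary in $V$. Together with (2), this gives
$$j[\theta]=\{\alpha<\theta:T_\alpha\text{ is stationary in }V\}.$$
Now $j[t]=j(e)[j[\theta]]$, and $j\restriction t$ is the inverse of the transitive collapse of $j[t]$. Hence $x$ and $j\restriction x$ are definable from $j(F)$, $j(e)$ and $j(x)$. ∎

**Proof of (d).** Suppose $\varphi(\cdot,\cdot,p)$ defines $j$, where $p\in V_\rho$. Let $Q$ be the set of $q\in V_\rho$ for which $\varphi(\cdot,\cdot,q)$, restricted to ordinals, defines a function $j_q:\mathrm{Ord}\to\mathrm{Ord}$. Put
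$$R_\alpha=\{j_q(\alpha):q\in Q\}.$$
The map $\alpha\mapsto R_\alpha$ is definable from $\rho$, and $j(\alpha)\in R_\alpha$. Fix an ordinal $\nu>\kappa$ onto which $V_\rho$ cannot be mapped. Every $R_\alpha$ has order type less than $\nu$.

The limit ordinals $\beta$ with $R_\alpha\subseteq\beta$ for all $\alpha<\beta$ form an ordinal-definable club subclass of $C$. Let $\lambda$ be the supremum of its first ω members above $\nu$. Then $\operatorname{cf}^{\mathrm{HOD}}\lambda=\omega$, so Lemma 6 applies.

In HOD, $\theta$ is regular and each $R_\alpha$ has size less than $\theta$. Hence
$$D=\{\beta<\theta:\ \beta\text{ is a limit and }R_\alpha\cap\theta\subseteq\beta\text{ for all }\alpha<\beta\}$$
is a club belonging to HOD. Since $j[\theta]\subseteq\theta$, we have $D\subseteq C$. By (2), $T_\kappa$ is stationary in HOD and misses $D$, a contradiction. ∎

### The eight results listed in [HKP]

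All eight statements in the introduction of [HKP] now follow.

- **Items 1–3** follow from Theorem 2(b). Set-forcing grounds are eventually stationary correct, since forcing of size less than a regular uncountable $\delta$ preserves stationary subsets of $\delta$. The cases $V[G]\to V$ and $V\to V[G]$ go back to Woodin, Suzuki and others; see [HKP, §2].
- **Item 5**, that $j:V\to N$ implies $V=\mathrm{HOD}(N)$, is Theorem 2(c) with $M=V$.
- **Item 4** excludes nontrivial embeddings of $V$ into HOD (a theorem of Woodin), into the generic HOD, and into their iterates. If $N\subseteq\mathrm{HOD}$, item 5 gives $V=\mathrm{HOD}$. If $N\subseteq\mathrm{gHOD}$, then Theorem 2(c), applied in each set-forcing extension, gives $V=\mathrm{gHOD}$. In either case the relevant iterates all equal $V$, and Kunen's theorem applies.
- **Items 6 and 7** follow from Theorem 1.
- **Item 8** is Theorem 2(d).
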